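\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{AssumptionA}{Assumption A}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\DeclareMathOperator{\conv}{conv}

\title{The Minimax Rate for Estimating Convex Polytopes \\ with Any Number of Vertices from Noisy Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convex polytope in $[0,1]^d$ with at most $r$ vertices is observed through $n$ noisy values of its indicator function. We determine the minimax risk for the volume of the symmetric difference, for all $n$, $r$ and $d\geq2$, up to constants that depend only on the dimension and the noise level. For $r\leq n^{\beta}$, with a fixed $\beta<\frac{d-1}{d+1}$, the rate is $(\ln n+r\ln\ln n)/n$ if $d\leq3$ and $(\ln n+r\ln\ln n+r\ln r)/n$ if $d\geq4$. For larger $r$ we obtain the whole transition to the rate $n^{-2/(d+1)}$ of general convex sets. A single estimator attains these rates without knowing $r$. The results settle two conjectures of Brunel, both in the negative. In particular, when $r$ is fixed and the volume is bounded from below by a small constant, the rate is $1/n$ for simplices and $(\ln\ln n)/n$ for every $r\geq d+2$.
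\end{abstract}

\section{Introduction}
\subsection{Definitions and notations}

Throughout, $d\geq2$ and $n\geq2$. The data are
\begin{equation}\label{model}
Y_i=I(X_i\in G)+\xi_i,\qquad i=1,\ldots,n,
\end{equation}
together with the points $X_i$, which are independent and uniform on $[0,1]^d$. The errors $\xi_i$ are i.i.d.\ and independent of the $X_i$. The set $G$ is unknown and belongs to a class $\mathcal F$. The minimax risk is
$$\mathcal R_n(\mathcal F)=\inf_{\hat G}\sup_{G\in\mathcal F}\E_G|\hat G\triangle G|,$$
where $|\cdot|$ is the volume and $\hat G$ ranges over all measurable set estimators.

Let $\mathcal C_d$ be the class of compact convex subsets of $[0,1]^d$ with nonempty interior. For $r\geq d+1$, let $\mathcal P_r\subseteq\mathcal C_d$ consist of the polytopes with at most $r$ vertices. We put $\mathcal P_\infty=\mathcal C_d$ and $\mathcal P_r(\mu)=\{P\in\mathcal P_r:|P|\geq\mu\}$.

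A family of sets is \emph{$\epsilon$-separated} if $|Q\triangle Q'|>\epsilon$ for any two distinct members. The closed Euclidean unit ball is $\B$, its volume is $\beta_d$, and $d_H$ is the Hausdorff distance. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $d$ in geometric statements, and only on $d$ and the noise level $\sigma$ in statistical ones. We write $a\asymp b$ if $cb\leq a\leq Cb$.

To express the rates, set
$$\alpha=\frac{d-1}{d+1},\qquad p=\frac2{d-1},\qquad\text{so that}\quad\frac1\alpha=1+p\leq3,$$
and, for $s\geq1$ and $N\geq16$,
$$\ell(s,N)=\begin{cases}\ln\ln N&\text{if }d=2,3,\\ \ln\ln N+\ln\min(s,N)&\text{if }d\geq4.\end{cases}$$
Note that $\ell\geq1$. For $d+1\leq r\leq\infty$, define
\begin{equation}\label{rates}
s=\min(r,n^\alpha),\qquad N=\frac{16n}{s^{1+p}},\qquad
\phi_{n,r}=\frac{s\,\ell(s,N)}n,\qquad\psi_{n,r}=\frac{\ln n}n+\phi_{n,r}.
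\end{equation}

\subsection{Former results and contributions}

The estimation of polytopes in Model \eqref{model} was introduced by Brunel \cite{Br12}. For Gaussian errors he proved
\begin{equation}\label{old}
c\,\frac{\ln n}n\leq\mathcal R_n(\mathcal P_r)\leq C\,\frac{r\ln n}n,
\end{equation}
and he attained the upper bound adaptively in $r$. He also noted a lower bound of order $r/n$ in the plane. On the class $\mathcal C_d$ the rate is known to be $n^{-2/(d+1)}$. It is attained by least squares on a net, in the manner of Mammen and Tsybakov \cite{MT}, and Han \cite{Han} showed that for $d\geq4$ the net can be dispensed with. For the related problem of estimating a polytopal density support, the known upper bound is also $r\ln n/n$, without a matching lower bound; see \cite{Br16} and the survey \cite{Br18}. To our knowledge, $\min(r\ln n/n,\,n^{-2/(d+1)})$ has remained the best upper bound on $\mathcal R_n(\mathcal P_r)$.

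The two sides of \eqref{old} differ by a factor $r$, and Section 5 of \cite{Br12} makes two conjectures. The first is that the grid estimator studied there has risk of order $\max(\ln n,r)/n$. The second, repeated in \cite{Br14}, is that the rate on $\mathcal P_r(\mu)$ is $1/n$ for fixed $r$ and $\mu$. Its one-dimensional analogue, with a regular design, is proved in \cite{Br14}.

Our main result is that, for Gaussian errors,
$$\mathcal R_n(\mathcal P_r)\asymp\psi_{n,r}\qquad\text{for all }n\geq2\text{ and }d+1\leq r\leq\infty.$$
This improves both sides of \eqref{old}. For example, if $d\leq3$ and $\ln n\leq r\leq n^\alpha$, the upper bound decreases by a factor of order at least $\ln n/\ln\ln n$. We also find the rate on $\mathcal P_r(\mu)$. Both conjectures turn out to be false, except that the second holds for simplices.

Several ingredients come from earlier work. The passage from local entropy to risk goes back to Le Cam \cite{LC} and Birg\'e \cite{Bi}. Controlling a neighbourhood of a set through the region where its members disagree is the idea behind Alexander's capacity function \cite{Al,GK}. Our dyadic cells are a version of the Macbeath regions used by B\'ar\'any and Larman \cite{BL} to study the wet part of a polytope. The dissection in Lemma \ref{dissect} combines the vertex removal of Reisner, Sch\"utt and Werner \cite{RSW} with the choice of vertices of low degree, as in \cite{DK,LR}. Lemma \ref{onepoint} is a variant of a packing bound of Arya, Arya, da Fonseca and Mount \cite{AAFM}, for which we give a different proof. Placing independent perturbations near the boundary of a ball is a standard device for lower bounds, used in \cite{Br12}. Finally, a change of behaviour at $d=4$ is known for the VC dimension of intersections of $k$ halfspaces, which is of order $k$ for $d\leq3$ \cite{DG} and $k\ln k$ for $d\geq4$ \cite{CKM}. That result concerns facets and arbitrary point sets, and does not give our lower bound.

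Sections 2 and 3 treat the classes $\mathcal P_r$ and $\mathcal P_r(\mu)$. Section 4 deals with unknown $r$, and Section 5 discusses the rates. The theorems are proved in Section 6 and the lemmas in Section 7.

\section{Estimation of Convex Polytopes}

\subsection{Upper bound}

For $P\in\mathcal F$ and $\delta>0$, let $H(\mathcal F,P,\delta)$ be the logarithm of the largest cardinality of a $\delta/2$-separated subfamily of $\{Q\in\mathcal F:|Q\triangle P|\leq\delta\}$. All our upper bounds rest on the following estimate of this local entropy. Put $\kappa=2(4d)^d+1$.

\begin{theorem}\label{entropy}
Let $d+1\leq r<\infty$, $P\in\mathcal P_r$ and $0<\delta\leq1$. Set $\Lambda=16\max(1,r^{-p}/\delta)$.
\begin{enumerate}
\item[(i)] If $|P|<\kappa\delta$, then $H(\mathcal P_r,P,\delta)\leq C\ln(e/\delta)$.
\item[(ii)] If $|P|\geq\kappa\delta$, then $H(\mathcal P_r,P,\delta)\leq Cr\,\ell(r,\Lambda)$.
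\item[(iii)] If $|P|\geq\kappa\delta$ and $r=d+1$, then $H(\mathcal P_r,P,\delta)\leq C$.
\end{enumerate}
\end{theorem}

We use the least squares criterion of \cite{Br12},
$$\mathcal A(P)=\sum_{i=1}^n(1-2Y_i)I(X_i\in P),$$
and change the family over which it is minimized. Given a nonempty class $\mathcal F\subseteq\mathcal C_d$ and $\epsilon>0$, fix a maximal $\epsilon$-separated subfamily of $\mathcal F$, which is finite. Let $\hat G(\mathcal F,\epsilon)$ minimize $\mathcal A$ on this subfamily, with ties broken in a fixed order. Define
$$\hat P_n^{(r)}=\begin{cases}\hat G(\mathcal P_r,\psi_{n,r})&\text{if }r<n^\alpha,\\ \hat G(\mathcal C_d,\psi_{n,\infty})&\text{if }r\geq n^\alpha.\end{cases}$$

\begin{AssumptionA}
There is $\sigma>0$ such that $\E e^{u\xi_1}\leq e^{\sigma^2u^2/2}$ for all real $u$.
\end{AssumptionA}

\begin{theorem}\label{upper}
Under Assumption A, there are $C_1,C_2>0$, depending only on $d$ and $\sigma$, such that for all $n\geq2$, $d+1\leq r\leq\infty$ and $x>0$,
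$$\sup_{P\in\mathcal P_r}\PP_P\Big[|\hat P_n^{(r)}\triangle P|>C_1\psi_{n,r}+\frac xn\Big]\leq e^{-C_2x}.$$
\end{theorem}

Since $n\psi_{n,r}\geq1$, integration in $x$ bounds all the moments.

\begin{corollary}\label{moments}
Under Assumption A, for every $q>0$ there is $A_q=A_q(d,\sigma)$ such that
$$\sup_{P\in\mathcal P_r}\E_P\big[|\hat P_n^{(r)}\triangle P|^q\big]\leq A_q\psi_{n,r}^q.$$
\end{corollary}

\subsection{Lower bound}

\begin{theorem}\label{lower}
Let the errors be centered Gaussian with variance $\sigma^2>0$. For all $n\geq2$ and $d+1\leq r\leq\infty$,
$$\mathcal R_n(\mathcal P_r)\geq c\,\psi_{n,r}.$$
\end{theorem}

Thus $\psi_{n,r}$ is the minimax rate. It is of order $n^{-2/(d+1)}$ when $r\geq n^\alpha$. When $d+1\leq r\leq n^\beta$ with a fixed $\beta<\alpha$, we get, with constants depending also on $\beta$,
\begin{equation}\label{simple}
\mathcal R_n(\mathcal P_r)\asymp
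\begin{cases}\dfrac{\ln n+r\ln\ln n}n&\text{if }d=2,3,\\[3mm]
\dfrac{\ln n+r\ln\ln n+r\ln r}n&\text{if }d\geq4.\end{cases}
\end{equation}

\section{Estimation of Polytopes with Volume Bounded from Below}

\subsection{Upper bound}

Excluding small polytopes removes the term $(\ln n)/n$. Put $\phi^*_{n,d+1}=1/n$, and $\phi^*_{n,r}=\phi_{n,r}$ for $r\geq d+2$.

\begin{theorem}\label{uppermu}
Let Assumption A hold and let $\mu>0$. There is $C_3=C_3(d,\sigma,\mu)$ such that, for all $n\geq2$ and all $d+1\leq r\leq\infty$ with $\mathcal P_r(\mu)\neq\emptyset$, the estimator $\tilde P=\hat G(\mathcal P_r(\mu),\phi^*_{n,r})$ satisfies
$$\sup_{P\in\mathcal P_r(\mu)}\PP_P\Big[|\tilde P\triangle P|>C_3\phi^*_{n,r}+\frac xn\Big]\leq e^{-C_2x},\qquad x>0.$$
\end{theorem}

\subsection{Lower bound}

\begin{theorem}\label{lowermu}
Let the errors be centered Gaussian with variance $\sigma^2>0$. There is $\mu_d>0$, depending only on $d$, such that for all $0<\mu\leq\mu_d$, $n\geq2$ and $d+1\leq r\leq\infty$,
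$$\mathcal R_n(\mathcal P_r(\mu))\geq c\,\phi^*_{n,r}.$$
\end{theorem}

For fixed $r$ and $\mu\leq\mu_d$, the rate is therefore $1/n$ if $r=d+1$ and $(\ln\ln n)/n$ if $d+2\leq r<\infty$. Some restriction on $\mu$ is needed, since the class may be empty when $\mu$ is close to $1$.

\section{Adaptive estimation}

As in \cite{Br12}, we select $r$ by Lepski's method. Let $R_n=\max(d+1,\lceil n^\alpha\rceil)$ and $C_4=C_1+2/C_2$. Define
$$\hat r=\min\Big\{r\in\{d+1,\ldots,R_n\}:\ |\hat P_n^{(r)}\triangle\hat P_n^{(k)}|\leq8C_4\psi_{n,k}\ \text{ for }k=r,\ldots,R_n\Big\}.$$
The set in braces contains $R_n$. We put $\hat P_n^{adapt}=\hat P_n^{(\hat r)}$.

\begin{theorem}\label{adapt}
Under Assumption A, for all $n\geq2$,
$$\sup_{d+1\leq r\leq\infty}\ \sup_{P\in\mathcal P_r}\ \psi_{n,r}^{-1}\,\E_P|\hat P_n^{adapt}\triangle P|\leq C.$$
\end{theorem}

By Theorem \ref{lower}, not knowing $r$ costs only a constant factor. This holds uniformly in $r$, and includes the class of all convex sets.

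\section{Discussion}

Each term of \eqref{simple} corresponds to one of the constructions in the lower bound. The term $\ln n$ is the cost of locating a very small set, as explained in \cite{Br12}. It is paid once, whatever the number of vertices.

The term $r\ln\ln n$ is the cost of finding the shape of a cut. From a corner of a polygon one can remove about $\ln n$ triangles of the same area, with different aspect ratios and limited overlaps. Any one of these cuts adds a single vertex. If the area is a small multiple of $(\ln\ln n)/n$, the data do not reveal which cut was made, and this can happen at a number of corners proportional to $r$. For $r=\lceil\ln n\rceil$, every estimator thus has risk at least $c(\ln n)(\ln\ln n)/n$, which contradicts the upper bound in Conjecture 1 of \cite{Br12}. A single corner already contradicts Conjecture 2.

The term $r\ln r$ is the cost of choosing facets. When $d\geq4$, a polytope with $O(r)$ vertices can have $r^2$ facets, and each additional vertex can be placed above any of them. When $d\leq3$, Euler's formula rules this out. In all dimensions, these choices become scarcer as $r$ approaches $n^\alpha$, and $N$ in \eqref{rates} measures the room that is left.

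Our estimators search a net and are not computationally efficient. We do not claim that the grid estimator of \cite{Br12} attains $\psi_{n,r}$, and we have not optimized the dependence of the constants on $d$ and $\sigma$.

\section{Proofs}

We use the following classical facts.
\begin{enumerate}
\item[(F1)] For nonempty compact convex $K,K'\subseteq[0,1]^d$, $|K\triangle K'|\leq Cd_H(K,K')$. This follows from Steiner's formula \cite{Sch}.
\item[(F2)] An $\epsilon$-separated subfamily of $\mathcal C_d$ has at most $\exp(C\epsilon^{-(d-1)/2})$ members (\cite{Bro} and (F1)). In particular, $H(\mathcal F,P,\delta)\leq C$ if $\delta\geq1$ and $\mathcal F\subseteq\mathcal C_d$.
\item[(F3)] For $K\in\mathcal C_d$ and $m\geq1$, some $m$ points of $K$ have a convex hull within Hausdorff distance $Cm^{-p}$ of $K$ \cite{BI}. If $K$ is a polytope, Carath\'eodory's theorem allows us to replace them by at most $(d+1)m$ vertices of $K$.
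\item[(F4)] For a convex body $K$, the inscribed ellipsoid $z+A\B$ of largest volume satisfies $K\subseteq z+dA\B$ (John's theorem, see \cite{Sch}). For a simplex, $z$ is the centroid.
\end{enumerate}

\paragraph{Proof of Theorem \ref{entropy}}

(i) Consider a $\delta/2$-separated family within distance $\delta$ of $P$. At most one member has volume at most $\delta/4$. Any other member $Q$ has $\delta/4<|Q|\leq(\kappa+1)\delta$. Take $z,A$ for $Q$ as in (F4). Then $\|A\|\leq C$ and $|\det A|\asymp\delta$, so $\|A^{-1}\|\leq C/\delta$. Round the entries of $z$ and $A$ to a grid of mesh $c\delta$. For $c$ small, the rounded values satisfy $\|A^{-1}(z'-z)\|\leq1$ and $\|A^{-1}(A'-A)\|\leq1/2$. Hence $Q$ lies in the parallelotope $z'+2(d+1)A'[-1,1]^d$, whose volume is at most $C\delta$.

At most $(C/\delta)^{d^2+d}$ parallelotopes arise. When one of them is mapped affinely onto $[0,1]^d$, the members it contains become $c$-separated. By (F2) there are at most $C$ of them. This proves (i).

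For (ii) and (iii) we need three lemmas, in which $r,\delta,\Lambda$ are as in the theorem. The first confines $Q\triangle P$ to one of a few small sets, which we call envelopes.

\begin{lemma}\label{envelope}
Let $P\in\mathcal P_r$ with $|P|\geq\kappa\delta$. There is a family $\mathcal U$ of Borel sets of volume at most $\tau\delta$ with the following property: for each $Q\in\mathcal P_r$ with $|Q\triangle P|\leq\delta$, some $U\in\mathcal U$ contains $Q\triangle P$ up to a null set. One can take
\begin{enumerate}
\item[(a)] $\tau=C(\ln\Lambda)^{d+1}$ and $\ln\#\mathcal U\leq Cr\ln\ln\Lambda$, if $d\leq3$;
\item[(b)] $\tau=Cr^{d+1}(\ln(16/\delta))^{d+1}$ and $\#\mathcal U=1$, for any $d$;
\item[(c)] $\tau=C$ and $\#\mathcal U=1$, if $r=d+1$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{packing}
Let $P\in\mathcal P_r$, $\tau\geq2$ and $|U|\leq\tau\delta$. Consider a $\delta/2$-separated family of $M$ polytopes $Q\in\mathcal P_r$, each with $Q\triangle P\subseteq U$ up to a null set. Then $\ln M\leq Cr\ln(r\tau)$. If $d\leq3$, then $\ln M\leq Cr\ln\tau$.
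\end{lemma}

\begin{lemma}\label{global}
A $\delta/2$-separated subfamily of $\mathcal P_r$ has at most $\exp(Cr\ln\Lambda)$ members.
\end{lemma}

Lemma \ref{envelope}(c) and Lemma \ref{packing} give (iii). For $d\leq3$, (ii) follows by applying Lemma \ref{packing} in each envelope of Lemma \ref{envelope}(a).

Let $d\geq4$. If $\Lambda\leq r$, then (ii) follows from Lemma \ref{global}. If $\Lambda>r$, then $16/\delta\leq\Lambda r^p\leq\Lambda^3$, and Lemmas \ref{envelope}(b) and \ref{packing} give
$$H(\mathcal P_r,P,\delta)\leq Cr\big(\ln r+\ln\ln(16/\delta)\big)\leq Cr\,\ell(r,\Lambda).\qquad\blacksquare$$

\paragraph{Proof of Theorems \ref{upper} and \ref{uppermu}}

Put $a=1-e^{-1/(8\sigma^2)}$ and $C_2=a/2$.

\begin{lemma}\label{net}
Let Assumption A hold. Suppose that $n\epsilon\geq1$ and that $H(\mathcal F,P,\delta)\leq An\epsilon$ for all $P\in\mathcal F$ and $\delta\geq\epsilon$. There is $A'=A'(A,\sigma)$ such that for all $G\in\mathcal F$ and $x>0$,
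$$\PP_G\big[|\hat G(\mathcal F,\epsilon)\triangle G|>A'\epsilon+x/n\big]\leq e^{-C_2x}.$$
\end{lemma}

In both theorems $n\epsilon\geq1$, so only the entropy condition has to be checked. By (F2) we may assume that $\delta\leq1$.

If $r\geq n^\alpha$ and $\delta\geq\phi_{n,r}$, then $\delta\geq n^{-2/(d+1)}$, and (F2) bounds the local entropy of any subclass of $\mathcal C_d$ by $Cn^\alpha\leq Cn\phi_{n,r}$.

If $r<n^\alpha$ and $\delta\geq\phi_{n,r}$, then $\delta\geq r/n$, so $\Lambda\leq N$. The bound of Theorem \ref{entropy}(ii) is then at most $Cn\phi_{n,r}$, and that of Theorem \ref{entropy}(i) is at most $C\ln n$. Theorem \ref{upper} follows.

On $\mathcal P_r(\mu)$, case (i) occurs only if $\delta>\mu/\kappa$, and its bound is then at most $C\ln(e\kappa/\mu)$. This gives Theorem \ref{uppermu} for $r\geq d+2$. For $r=d+1$, the same observation and Theorem \ref{entropy}(iii) bound the local entropy at all scales by a constant depending on $d$ and $\mu$. We may then take $\epsilon=1/n$. $\blacksquare$

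\paragraph{Proof of Theorems \ref{lower} and \ref{lowermu}}

We use a standard combination of the arguments of Assouad and Fano.

\begin{lemma}\label{fano}
Let the errors be centered Gaussian with variance $\sigma^2$. Let $m\geq1$, $k\geq2$ and $0<h\leq\sigma^2\ln k/(8n)$. Let $A_0,\ldots,A_m$ be disjoint Borel sets. For $1\leq i\leq m$ and $1\leq j\leq k$, let $G_{i,j}\subseteq A_i$ be Borel sets with $h\leq|G_{i,j}\triangle G_{i,j'}|\leq2h$ whenever $j\neq j'$. If $\mathcal F$ contains $A_0\cup\bigcup_iG_{i,\omega_i}$ for every $\omega\in\{1,\ldots,k\}^m$, then $\mathcal R_n(\mathcal F)\geq mh/10$.
\end{lemma}

Let $e_1,\ldots,e_d$ be the canonical basis, $S=\conv(0,e_1,\ldots,e_d)$ and $F=\conv(e_1,\ldots,e_d)$. We call \emph{tip} any convex polytope $G$ with $F\subseteq G\subseteq S$. The next lemma attaches $m$ arbitrary tips to a common body, and the two after it provide families of tips.

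\begin{lemma}\label{glue}
For each $m\geq1$ there are affine maps $f_1,\ldots,f_m$, which multiply volumes by the same factor $J_m\geq cm^{-1-p}$, and a Borel set $B_m$ with $|B_m|\geq c$, such that the following holds. The sets $B_m,f_1(S),\ldots,f_m(S)$ are disjoint subsets of $[0,1]^d$. For any tips $G_1,\ldots,G_m$ with at most $q$ vertices each, $B_m\cup\bigcup_if_i(G_i)$ is a convex polytope with at most $d+1+mq$ vertices.
\end{lemma}

\begin{lemma}\label{cuts}
Let $k\geq2$ and $0<v\leq4^{-k}/d!$. There are tips $G_1,\ldots,G_k$, each with at most $d+2$ vertices and volume at least $|S|/2$, such that $v\leq|G_i\triangle G_j|\leq2v$ for $i\neq j$.
\end{lemma}

\begin{lemma}\label{stack}
Let $d\geq4$. There is $c>0$ such that for $k\geq2$ and $0<v\leq ck^{-2d}$, one can find pairwise disjoint Borel sets $G$ and $E_{i,j}$, $1\leq i,j\leq k$, with $|E_{i,j}|=v$ and the following property. For every $\omega\in\{1,\ldots,k\}^k$, the set $G\cup\bigcup_iE_{i,\omega_i}$ is a tip with at most $3k+d+2$ vertices.
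\end{lemma}

Let $\mu_d=\min(|S|/2,\inf_m|B_m|)>0$, let $\mu\leq\mu_d$, and take $s,N$ from \eqref{rates}. In each construction below we set $h=c_0(\ln k)/n$, where $c_0=c_0(d,\sigma)\leq\sigma^2/8$ is sufficiently small. If $m\leq s$, then $J_m\geq cN/n$, so that
\begin{equation}\label{room}
v:=h/J_m\leq Cc_0(\ln k)/N.
\end{equation}

\emph{The term $s\ln\ln N$.} Let $r\geq d+2$ and $k=1+\lfloor\log_{16}N\rfloor\geq2$. Then $\ln k\geq c\ln\ln N$. Also $4^k\leq4\sqrt N$, so $4^k\ln k\leq CN$.

If $r\geq2d+3$, take $m=\max(1,\lfloor s/(2d+3)\rfloor)$, so that $cs\leq m\leq s$. By \eqref{room}, Lemma \ref{cuts} applies. Place any one of its $k$ tips in each of the $m$ positions of Lemma \ref{glue}. The resulting polytopes have volume at least $\mu_d$ and at most $m(2d+3)\leq r$ vertices.

If $r<2d+3$, then $s\leq C$. We take $m=1$ and use the tips of Lemma \ref{cuts} themselves, with $v=h$. This is allowed because $N\leq16n$. In both cases Lemma \ref{fano} gives
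\begin{equation}\label{lb1}
\mathcal R_n(\mathcal P_r(\mu))\geq c\,\frac{s\ln\ln N}n.
\end{equation}

\emph{The term $s\ln\min(s,N)$.} Let $d\geq4$, $r\geq d+2$ and
$$k=\Big\lfloor\min\Big(\frac s{4d},\,N^{1/(2d+1)}\Big)\Big\rfloor.$$
If $k<2$, then $\min(s,N)\leq C$ and the term is covered by \eqref{lb1}. Otherwise $\ln k\geq c\ln\min(s,N)$, and we take $m=\lfloor s/(4dk)\rfloor\geq1$. Since $k^{2d}\ln k\leq N$, Lemma \ref{stack} applies with $v$ as in \eqref{room}. Place any one of its tips in each of the $m$ positions. The resulting polytopes have at most $d+1+m(3k+d+2)\leq4dmk\leq r$ vertices. They have the form required in Lemma \ref{fano}, with the $mk$ regions $\bigcup_jf_l(E_{i,j})$, $l\leq m$, $i\leq k$. Each region offers $k$ choices at mutual distance $2h$. Hence
$$\mathcal R_n(\mathcal P_r(\mu))\geq\frac{mkh}{10}\geq c\,\frac{s\ln\min(s,N)}n.$$

This proves Theorem \ref{lowermu} for $r\geq d+2$. For $r=d+1$, apply Lemma \ref{fano} with $m=1$ and $k=2$ to $S$ and a homothetic copy of $S$ inside it, of volume $|S|-h$.

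\emph{The term $\ln n$.} This is the construction of \cite{Br12}. Cut the cube into $k=\lceil\sqrt n\rceil$ equal slabs and put a simplex of volume $h$ in each, which is possible because $k\ln k\leq Cn$. Lemma \ref{fano} with $m=1$ gives $\mathcal R_n(\mathcal P_r)\geq c(\ln n)/n$.

Theorem \ref{lower} follows for $r\geq d+2$ since $\mathcal P_r\supseteq\mathcal P_r(\mu_d)$, and for $r=d+1$ since $\phi_{n,d+1}\leq C(\ln n)/n$. $\blacksquare$

\paragraph{Proof of Theorem \ref{adapt}}

We first check that $\psi_{n,r}\leq7\psi_{n,r'}$ for $r\leq r'$. Let $(s,N)$ and $(s',N')$ be the corresponding values in \eqref{rates}, and let $u=\ln(s'/s)$. Then $\ln N\leq\ln N'+3u$, so $\ell(s,N)\leq\ell(s',N')+6u$. The claim follows from $su\leq s'$ and $\ell\geq1$.

Let $P\in\mathcal P_r$ and $r^*=\min(r,R_n)$, so that $\hat P_n^{(r^*)}=\hat P_n^{(r)}$ and $\psi_{n,r^*}=\psi_{n,r}$. Apply Theorem \ref{upper} with $x=2(\ln n)/C_2$. A union bound over at most $n$ indices shows that, with probability at least $1-1/n$,
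$$|\hat P_n^{(k)}\triangle P|\leq C_4\psi_{n,k},\qquad k=r^*,\ldots,R_n.$$
On this event $|\hat P_n^{(r^*)}\triangle\hat P_n^{(k)}|\leq8C_4\psi_{n,k}$ for these $k$, so $\hat r\leq r^*$. The definition of $\hat r$ then gives
$$|\hat P_n^{adapt}\triangle P|\leq|\hat P_n^{(\hat r)}\triangle\hat P_n^{(r^*)}|+|\hat P_n^{(r^*)}\triangle P|\leq9C_4\psi_{n,r}.$$
The complementary event contributes at most $1/n\leq\psi_{n,r}$ to the risk. $\blacksquare$

\section{Appendix: proof of the lemmas}

\paragraph{Proof of Lemma \ref{envelope}}

Part (a) uses the following dissection, which is proved afterwards.

\begin{lemma}\label{dissect}
Let $d\leq3$ and $P\in\mathcal P_r$. Then $P$ is a union of simplices with disjoint interiors, which can be divided into groups $\mathcal T_1,\ldots,\mathcal T_r$ (possibly empty) so that $\#\mathcal T_k\leq C$ and $|T|\leq Ck^{-1-p}$ for $T\in\mathcal T_k$.
\end{lemma}

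Let $Q\in\mathcal P_r$ satisfy $|Q\triangle P|\leq\delta$. Steps 1 and 2 use only that $|P|\geq(\kappa-1)\delta$.

\emph{Step 1: a rough comparison.} Put the origin at the center of the ellipsoid of $P$ given by (F4). We claim that
\begin{equation}\label{rough}
\tfrac1{2d}P\subseteq Q\subseteq3dP.
\end{equation}
After a linear map, $\B\subseteq P\subseteq d\B$ and $|P\triangle Q|\leq|P|/(\kappa-1)\leq4^{-d}\beta_d/2$. If some $x\in\frac12\B$ were outside $Q$, half of the ball $x+\frac12\B$ would lie in $P\setminus Q$, which is too much volume. So $\frac12\B\subseteq Q$. If $Q$ had a point $x$ with $\|x\|\geq3d$, the ball $x/2+\frac14\B$ would lie in $Q\setminus P$, which is again too much. This proves \eqref{rough}. We now undo the linear map.

\emph{Step 2: the part outside $P$.} Triangulate $\partial P$, without new vertices, into $(d-1)$-simplices $F_1,\ldots,F_M$. Then $M\leq r^d$, and $M\leq2r$ if $d\leq3$. Let $\Gamma_i$ be the cone generated by $F_i$, and let $\Pi_i=\conv(0,F_i)$. For $w\geq0$, define $O_i(w)=(\zeta\Pi_i)\setminus\Pi_i$, where $\zeta\geq1$ is chosen so that this set has volume $w$. We claim that there are $w_i\geq0$ with
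\begin{equation}\label{outer}
Q\setminus P\subseteq\bigcup_iO_i(w_i),\qquad\sum_iw_i\leq C\delta.
\end{equation}

Let $g(y)=\inf\{t>0:y\in tQ\}$. This function is convex, and $1/(3d)\leq g\leq2d$ on $\partial P$ by \eqref{rough}. Write $\langle\cdot\rangle_i$ for the average over $F_i$. Integration along rays gives
$$|(P\triangle Q)\cap\Gamma_i|=|\Pi_i|\,\big\langle|g^{-d}-1|\big\rangle_i\geq\frac{|\Pi_i|}{2d}\big\langle|g-1|\big\rangle_i.$$
Let $y_i$ minimize $g$ on $F_i$, and put $b_i=1-g(y_i)$. If $b_i\leq0$, take $w_i=0$. Otherwise, by convexity,
$$b_i\leq\big(g(y)-1\big)-2\Big(g\Big(\frac{y+y_i}2\Big)-1\Big),\qquad y\in F_i.$$
Averaging over $y$ gives $b_i\leq(1+2^d)\langle|g-1|\rangle_i$. Moreover $Q\cap\Gamma_i\subseteq\zeta_i\Pi_i$, where $\zeta_i=(1-b_i)^{-1}\leq3d$. We may therefore take
$$w_i=(\zeta_i^d-1)|\Pi_i|\leq Cb_i|\Pi_i|\leq C|(P\triangle Q)\cap\Gamma_i|,$$
and \eqref{outer} follows by summation.

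\emph{Step 3: the part inside a simplex.} Let $T\subseteq P$ be a $d$-simplex with barycentric coordinates $\lambda_0,\ldots,\lambda_d$. Its interior is partitioned into the nonempty cells
$$D_j=\{x:2^{-j_i-1}<\lambda_i(x)\leq2^{-j_i},\ i=0,\ldots,d\},\qquad j\in\{0,1,\ldots\}^{d+1}.$$
Give $D_j$ the weight $W(D_j)=2^{-(j_0+\cdots+j_d)}|T|$. One barycentric coordinate of any point is at least $1/(d+1)$. Computing the volume in the other $d$ coordinates gives $|D_j|\leq CW(D_j)$.

Say that a cell is \emph{hit} if it is not contained in $Q$. We claim that
\begin{equation}\label{hit}
\sum_{D_j\text{ hit}}W(D_j)\leq C|T\setminus Q|.
\end{equation}
For each hit cell choose $x\in D_j\setminus Q$, and let
$$M_j=\{y:|\lambda_i(y)-\lambda_i(x)|\leq\lambda_i(x)/2,\ i=0,\ldots,d\}\subseteq T.$$
If, say, $\lambda_0(x)$ is the largest coordinate of $x$, then $M_j$ contains the box defined by $|\lambda_i(y)-\lambda_i(x)|\leq\lambda_i(x)/(2d)$, $i=1,\ldots,d$. Thus $|M_j|\geq cW(D_j)$. The set $M_j$ is symmetric about $x$, and two points symmetric about $x$ cannot both lie in $Q$. Hence $|M_j\setminus Q|\geq|M_j|/2$. Finally, $M_j$ meets only cells $D_{j'}$ with $\max_i|j_i-j_i'|\leq1$, so no point belongs to more than $3^{d+1}$ of the sets $M_j$. This proves \eqref{hit}.

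Given $t>0$, call a cell \emph{heavy} if its weight is at least $t$, and \emph{light} otherwise. Let $q_0$ be the least nonnegative integer with $2^{-q_0}|T|<t$, so that $q_0+1\leq C\ln(e+|T|/t)$. At most $(q+1)^d$ indices $j$ have sum $q$. Hence there are at most $q_0^{d+1}$ heavy cells, and the light cells have total weight at most
$$\sum_{q\geq q_0}(q+1)^d2^{-q}|T|\leq Ct(q_0+1)^d.$$

Now fix a dissection $\mathcal T$ of $P$ into simplices with disjoint interiors, and put
$$L(t)=\sum_{T\in\mathcal T}\big(\ln(e+|T|/t)\big)^{d+1}.$$
In all of $P$ there are at most $CL(t)$ heavy cells, and the light cells have total volume at most $CtL(t)$. By \eqref{hit}, the hit cells have total weight at most $C\delta$. They cover $P\setminus Q$ up to a null set.

\emph{Step 4: proof of (a).} Take the dissection of Lemma \ref{dissect} and $t=\delta/r$. For $T\in\mathcal T_k$ we have $|T|/t\leq C(r/k)^3\Lambda$. Therefore
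$$L(t)\leq C\sum_{k=1}^r\big(\ln\Lambda+\ln(r/k)\big)^{d+1}\leq Cr(\ln\Lambda)^{d+1}.$$
An envelope is the union of
\begin{itemize}
\item all the light cells;
\item a collection of heavy cells of total weight at most $C\delta$;
\item the sets $O_i(m_it)$, $i\leq M$, for nonnegative integers $m_i$ with $\sum_im_i\leq Cr$.
\end{itemize}
Its volume is at most $C\delta(\ln\Lambda)^{d+1}$. Choosing the heavy cells that are hit, and $m_i=\lceil w_i/t\rceil$, we cover $Q\triangle P$ up to a null set.

Since $M\leq2r$, there are at most $e^{Cr}$ choices of $(m_i)$. The collection of heavy cells has at most $Cr$ members, taken among at most $Cr(\ln\Lambda)^{d+1}$. Recall that
\begin{equation}\label{binom}
\text{a set of size $b$ has at most $\big(e(1+b/m)\big)^m$ subsets of size at most $m$.}
\end{equation}
Thus $\ln\#\mathcal U\leq Cr\ln\ln\Lambda$.

\emph{Step 5: proof of (b).} Triangulate $P$ without new vertices, so that $\#\mathcal T\leq r^{d+1}$. Take $t=C\delta$, with $C$ so large that no heavy cell can be hit and that $w_i\leq t$ in \eqref{outer}. The union of the light cells and of the sets $O_i(t)$ is the required envelope.

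\emph{Step 6: proof of (c).} Here $P$ and $Q$ are simplices, the origin is the centroid of $P$, and $|\Pi_i|=|P|/(d+1)$. So \eqref{outer} gives $Q\subseteq(1+\eta)P$ with $\eta=C\delta/|P|\leq C$. Since $|Q|\geq(\kappa-1)\delta$ and $|Q|\geq|P|/2$, Steps 1 and 2 also apply with $P$ and $Q$ exchanged. Hence the centroid $z$ of $Q$ lies in $P$ and, after enlarging the constant in $\eta$, $Q\supseteq z+(P-z)/(1+\eta)$. The last set contains the set $P^-$ of points whose barycentric coordinates in $P$ are all at least $\eta$. The envelope $(1+\eta)P\setminus P^-$ does not depend on $Q$ and has volume at most $C\eta|P|\leq C\delta$. $\square$

\paragraph{Proof of Lemma \ref{dissect}}

Let $V$ be the vertex set of $P$, and suppose that $k=\#V\geq8(d+1)$. Apply (F3) with $m=\lfloor k/(8(d+1))\rfloor$, and add $d+1$ affinely independent vertices. With (F1), this gives $V_0\subseteq V$ such that $\#V_0\leq k/4$, $\conv V_0$ has nonempty interior, and $|P\setminus\conv V_0|\leq Ck^{-p}$.

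For $v\in V\setminus V_0$ put $P_v=\conv(V\setminus\{v\})$. The sets $P\setminus P_v$ lie in $P\setminus\conv V_0$, and by Carath\'eodory's theorem each point belongs to at most $d+1$ of them. Their volumes therefore sum to at most $Ck^{-p}$. The graph of $P$ is planar, so at least $k/2$ vertices have degree at most $12$. At least $k/4$ of these are outside $V_0$, and one of them, $v$, satisfies $|P\setminus P_v|\leq Ck^{-1-p}$.

The closure of $P\setminus P_v$ is dissected into the pyramids with apex $v$ over those facets of $P_v$ whose defining inequality $v$ violates. Let $w$ be a vertex of such a facet. There is an affine function that is nonpositive on $P_v$, zero at $w$ and positive at $v$. As $w$ does not maximize it on $P$, it is positive at some neighbour of $w$ in the graph of $P$, and this neighbour must be $v$. So these facets have at most $12$ vertices in total. Triangulating them dissects the closure of $P\setminus P_v$ into at most $\binom{12}d$ simplices, which form $\mathcal T_k$.

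Repeat with $P_v$, which has $k-1$ vertices. When fewer than $8(d+1)$ vertices remain, let $\mathcal T_1$ be a triangulation of the remaining polytope without new vertices. $\square$

\paragraph{Proof of Lemma \ref{packing}}

We may assume that $M\geq2$. For the uniform probability $\nu$ on $U$, distinct members of the family satisfy $\nu(Q\triangle Q')>1/(2\tau)$.

Let $d\leq3$. The VC dimension of $\mathcal P_r$ is at most $12r$ (compare \cite{DG}). Indeed, a shattered set is the vertex set of its convex hull. The graph of this hull is planar, so it has an independent set $I$ containing at least one sixth of the vertices. The vertices lying in an open halfspace induce a connected subgraph. Hence, if $Q$ contains exactly the vertices outside $I$, each facet of $Q$ cuts off at most one point of $I$. As $Q$ has at most $2r$ facets, $\#I\leq2r$.

Haussler's theorem \cite{Hau} states that, in a class of VC dimension at most $D$ and for any probability $\nu$, a family with mutual $\nu$-distances larger than $\epsilon\in(0,1]$ has at most $e(D+1)(2e/\epsilon)^D$ members. This gives $\ln M\leq Cr\ln\tau$.

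For general $d$, draw $m=\lceil4\tau\ln M\rceil$ independent points from $\nu$. Since $\binom M2e^{-m/(2\tau)}<1$, there is an $m$-tuple of points on which the $M$ polytopes have distinct traces. We count the traces as in \cite{Ku}. A point $x$ lies in a full-dimensional polytope $\conv(v_1,\ldots,v_r)$ if and only if it lies in a nondegenerate simplex spanned by $d+1$ of the $v_i$. This is decided by the orientations of the tuples $(v_{i_0},\ldots,v_{i_d})$ and $(x,v_{i_1},\ldots,v_{i_d})$. So the trace is determined by the signs of at most $2mr^{d+1}$ polynomials of degree at most $d$ in $dr$ variables.

For $b\geq q\geq2$, a list of $b$ polynomials of degree at most $d$ in $q$ variables has at most $(50db/q)^q$ sign patterns in $\{-1,0,1\}^b$ \cite[Section 6.2]{Mat}. Thus $M\leq(Cmr^{d+1})^{dr}$. For $y=(\ln M)/r$ this gives $y\leq d\ln\big(C\tau r^{d+2}(1+y)\big)$, and hence $y\leq C\ln(r\tau)$. $\square$

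\paragraph{Proof of Lemma \ref{global}}

We describe a polytope by adding its vertices in batches of doubling size. The next lemma, proved afterwards, counts the ways of adding one point.

\begin{lemma}\label{onepoint}
Let $K\subseteq[0,1]^d$ be nonempty, compact and convex, and let $0<\epsilon\leq\eta\leq C_0$. There is a set $Z\subseteq[0,1]^d$ with
$$\#Z\leq C(d,C_0)\,\eta^{-(d-1)/2}(\eta/\epsilon)^d$$
such that for each $x\in[0,1]^d\cap(K+\eta\B)$, some $z\in Z$ satisfies $d_H(\conv(K,x),\conv(K,z))\leq\epsilon$.
\end{lemma}

Let $J=\lceil\log_2r\rceil$, $\epsilon=c\min(\delta,r^{-p})$ with $c\leq1$ small, and $\epsilon_j=2^{j-J}\epsilon$. Let $Q\in\mathcal P_r$. Taking successive unions of the sets in (F3), we find sets of vertices $V_0\subseteq\cdots\subseteq V_J$ with
$$\#V_j\leq C2^j,\qquad d_H(\conv V_j,Q)\leq C2^{-jp},\qquad\conv V_J=Q.$$
We construct polytopes $K_j\subseteq[0,1]^d$ such that $d_H(K_j,\conv V_j)\leq2\epsilon_j$.

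For $K_0$, round the points of $V_0$ to a fixed grid with accuracy $\epsilon_0$. This leaves at most $(C/\epsilon_0)^C$ possibilities.

Suppose that $K_{j-1}$ has been constructed. Since $\epsilon_j\leq r^{-p}\leq4\cdot2^{-jp}$, all points of $V_j$ are within $\eta_j=C_02^{-jp}$ of $K_{j-1}$, for a suitable $C_0=C_0(d)\geq4$. Take the set $Z$ of Lemma \ref{onepoint} for $(K_{j-1},\epsilon_j,\eta_j)$. It depends on $Q$ only through $K_{j-1}$, and $\#Z\leq C2^j(\eta_j/\epsilon_j)^d$. Replace each point of $V_j$ by the corresponding point of $Z$, and let $K_j$ be the convex hull of these points and $K_{j-1}$. The support function of a convex hull is the maximum of the support functions, so
$$d_H\big(K_j,\conv(K_{j-1}\cup V_j)\big)\leq\epsilon_j,\qquad d_H\big(\conv(K_{j-1}\cup V_j),\conv V_j\big)\leq2\epsilon_{j-1}=\epsilon_j.$$
This completes the induction.

We have $\eta_j/\epsilon_j\leq C8^{J-j}\Lambda$ and $1/\epsilon_0\leq C8^J\Lambda$. By \eqref{binom}, the logarithm of the number of possible sequences $(K_0,\ldots,K_J)$ is at most
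$$C\sum_{j=0}^J2^j(J-j+\ln\Lambda)\leq Cr\ln\Lambda.$$
By (F1), $|Q\triangle K_J|\leq\delta/4$ if $c$ is small enough. Distinct members of a $\delta/2$-separated family therefore give distinct $K_J$. $\square$

\paragraph{Proof of Lemma \ref{onepoint}}

Let $K^+=K+2\eta\B$. We use the existence of a self-concordant barrier with parameter $O(d)$ on any convex body, due to Nesterov and Nemirovskii \cite[Chapter 2]{NN}, in the following form. There is a $C^3$ function $\Phi$ on the interior of $K^+$, with positive definite Hessian, such that the ellipsoids $E_x=\{w:w^\top\nabla^2\Phi(x)w\leq1\}$ satisfy
\begin{enumerate}
\item[(B1)] $x+E_x\subseteq K^+$;
\item[(B2)] $\nabla^2\Phi(y)\succeq\frac14\nabla^2\Phi(x)$ for $y\in x+\frac12E_x$;
\item[(B3)] $\langle\nabla\Phi(x),y-x\rangle\leq C$ for $y\in K^+$.
\end{enumerate}
Let $h_K$ be the support function of $K$. By (B1) and the symmetry of $E_x$, for any unit vector $u$,
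\begin{equation}\label{width}
|\langle w,u\rangle|\leq h_K(u)+2\eta-\langle x,u\rangle,\qquad w\in E_x.
\end{equation}

Put $\theta=\epsilon/(4\eta)\leq1/4$ and $A=\big([0,1]^d\cap(K+\eta\B)\big)\setminus K$. Let $\Sigma$ be the set of points of $K^+$ whose distance to $\partial K^+$ lies in $[\eta/2,3\eta]$. For $x\in A$ we have $x+\theta E_x\subseteq\Sigma$. Indeed, the lower bound on the distance follows by convexity from (B1) and $x+\eta\B\subseteq K^+$. The upper bound follows from \eqref{width}, applied to a unit vector $u$ with $\langle x,u\rangle\geq h_K(u)$.

The volume of $\Sigma$ is at most $3\eta$ times the surface area of $K^+$, hence at most $C\eta$. The map $\nabla\Phi$ is injective, and by (B3) it sends $\Sigma$ into a ball of radius $C/\eta$. The Cauchy--Schwarz inequality gives
$$\int_\Sigma\sqrt{\det\nabla^2\Phi}\leq|\Sigma|^{1/2}\,|\nabla\Phi(\Sigma)|^{1/2}\leq C\eta^{-(d-1)/2}.$$
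By (B2), the integral of the same function over $x+\theta E_x$ is at least $\beta_d(\theta/2)^d$. Choose a maximal set $Z_0\subseteq A$ for which the ellipsoids $z+\theta E_z$ are disjoint. Then $\#Z_0\leq C\theta^{-d}\eta^{-(d-1)/2}$. Let $Z$ consist of $Z_0$ and one point of $K$. That point serves for all $x\in K$.

Let $x\in A$ and $y\in x+\theta E_x$. For a unit vector $u$, put $b=\langle x,u\rangle-h_K(u)$ and $b'=\langle y,u\rangle-h_K(u)$. By \eqref{width}, $|b-b'|\leq\theta(2\eta-b)$. If $b\geq0$, this is at most $2\theta\eta$. If $b<0$, then $b'\leq(1-\theta)b+2\theta\eta\leq2\theta\eta$. In both cases $\max(b,0)$ and $\max(b',0)$ differ by at most $2\theta\eta=\epsilon/2$. In terms of support functions, this says that
$$d_H(\conv(K,x),\conv(K,y))\leq\epsilon/2.$$
By maximality, we can choose $y$ to lie also in $z+\theta E_z$ for some $z\in Z_0$. The same bound then holds with $z$ in place of $x$, and the triangle inequality concludes. $\square$

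\paragraph{Proof of Lemma \ref{net}}

Let $\mathcal N$ be the separated family that defines the estimator. By maximality, some $P^*\in\mathcal N$ has $|P^*\triangle G|\leq\epsilon$. We start with the Chernoff bound used in \cite{Br12}. For $P\in\mathcal N$, write $\mathcal A(P)-\mathcal A(P^*)=\sum_iZ_i$, with
$$Z_i=(1-2Y_i)\big(I(X_i\in P)-I(X_i\in P^*)\big).$$
Then $Z_i=1\pm2\xi_i$ if $X_i\in(P\triangle G)\setminus(P^*\triangle G)$, $Z_i=-1\pm2\xi_i$ if $X_i\in(P^*\triangle G)\setminus(P\triangle G)$, and $Z_i=0$ otherwise. The signs depend only on $X_i$. With $b=e^{3/(8\sigma^2)}$, Assumption A gives
$$\E_Ge^{-Z_1/(4\sigma^2)}\leq1-a(|P\triangle G|-\epsilon)+(b-1)\epsilon\leq e^{-a|P\triangle G|+b\epsilon}.$$
Put $D=n\epsilon\geq1$. By Markov's inequality and a union bound,
\begin{equation}\label{union}
\PP_G\big[|\hat G(\mathcal F,\epsilon)\triangle G|>t\big]\leq e^{bD-ant/2}\sum_{P\in\mathcal N}e^{-an|P\triangle G|/2}.
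\end{equation}

Every ball of $\mathcal F$ of radius $\delta\geq\epsilon$ is covered by at most $e^{AD}$ balls of radius $\delta/2$ centered in $\mathcal F$. A ball of radius $\epsilon/2$ contains at most one member of $\mathcal N$. Hence, for $j\geq0$, at most $e^{(j+1)AD}$ members lie within $2^j\epsilon$ of $G$. The sum in \eqref{union} is thus at most
$$e^{AD}+\sum_{j\geq1}e^{D((j+1)A-a2^{j-2})}\leq\Big(e^A+\sum_{j\geq1}e^{(j+1)A-a2^{j-2}}\Big)^D=:e^{A''D}.$$
It remains to take $t=A'\epsilon+x/n$ with $A'=2(b+A'')/a$. $\square$

\paragraph{Proof of Lemma \ref{fano}}

Draw $\omega$ uniformly. Given an estimator $\hat G$, let $\hat\omega_i$ minimize $|(\hat G\cap A_i)\triangle G_{i,j}|$ over $j$. The loss is at least $\frac h2\sum_iI(\hat\omega_i\neq\omega_i)$.

The Kullback--Leibler divergence between $\PP_G$ and $\PP_{G'}$ equals $n|G\triangle G'|/(2\sigma^2)$. Given the coordinates of $\omega$ other than $\omega_i$, the $k$ possible laws of the data therefore have mutual divergences at most $(\ln k)/8$. We apply the inequalities of Fano and Pinsker \cite[Chapter 2]{Tsy}. For $k\geq3$, the first gives $\PP[\hat\omega_i\neq\omega_i]\geq1-\frac18-\frac{\ln2}{\ln3}>\frac15$. For $k=2$, the second gives $\PP[\hat\omega_i\neq\omega_i]\geq\frac12\big(1-\sqrt{(\ln2)/16}\big)>\frac15$. Summing over $i$ proves the lemma. $\square$

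\paragraph{Proof of Lemma \ref{glue}}

We work in $2\B$, which a fixed homothety maps into the cube. Choose unit vectors $u_1,\ldots,u_m$ at mutual distances at least $\rho=cm^{-1/(d-1)}\leq1$. Write any point as $x=(1-t_i(x))u_i+w_i(x)$, with $w_i(x)\perp u_i$. Let $\Theta_i\subseteq u_i^\perp$ be a regular $(d-1)$-simplex centered at $0$, with inradius $1$ and hence circumradius $d-1$. With $t_*=\rho^2/(64d)$, define
$$K_i=\{x:t_i(x)\geq0,\ w_i(x)\in(8t_i(x)/\rho)\Theta_i\},\qquad S_i=K_i\cap\{t_i\leq t_*\}.$$
The set $K_i$ is a convex cone with apex $u_i$. The $S_i$ are congruent simplices with volume of order $\rho^{d+1}\asymp m^{-1-p}$. Let $f_i$ map $S$ onto $S_i$, and $F$ onto the base $S_i\cap\{t_i=t_*\}$. Let $S_0\subseteq\frac12\B$ be a fixed $d$-simplex.

We claim that $S_j\subseteq K_i\cap\{t_i>t_*\}$ whenever $i\geq1$ and $j\neq i$. For $j=0$, this follows from $t_i\geq1/2$ and $\|w_i\|\leq1/2$ on $S_0$. For $j\geq1$, put $b=\|u_i-u_j\|\geq\rho$. A point $x\in S_j$ has $0\leq t_j(x)\leq t_*$ and $\|w_j(x)\|\leq\rho/8$. Hence
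\begin{align*}
t_i(x)&=\frac{b^2}2+t_j(x)\langle u_i,u_j\rangle-\langle w_j(x),u_i-u_j\rangle\geq\frac{b^2}4>t_*,\\
\|w_i(x)\|&\leq\|x-u_i\|\leq2b\leq8t_i(x)/\rho,
\end{align*}
which proves the claim.

Let $W=\conv(S_0\cup\cdots\cup S_m)$ and $B_m=W\setminus\bigcup_{i\geq1}S_i$. By the claim, the $S_i$ are disjoint, $B_m\supseteq S_0$, and $W\cap\{t_i\leq t_*\}=S_i$.

Given tips $G_i$, the set $W_i=(W\cap\{t_i\geq t_*\})\cup f_i(G_i)$ is compact. It is also convex, since a segment joining its two convex parts meets $\{t_i=t_*\}$ in a point of $f_i(F)$, which belongs to both parts. So $B_m\cup\bigcup_if_i(G_i)=\bigcap_iW_i$ is compact and convex. An extreme point of this set that lies in $f_i(G_i)$ is a vertex of $f_i(G_i)$. Near a point of $B_m$ the set coincides with $W$, so an extreme point in $B_m$ is a vertex of $W$, and hence of $S_0$. This gives the bound on the number of vertices. $\square$

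\paragraph{Proof of Lemma \ref{cuts}}

Put $\theta=d!\,v$, $a_j=4^{-j}$ and $b_j=\theta4^j\leq1$, and let
$$G_j=\Big\{x\in S:\frac{x_1}{a_j}+\frac{x_2}{b_j}+\sum_{l\geq3}x_l\geq1\Big\}=\conv(a_je_1,b_je_2,e_1,\ldots,e_d).$$
The removed set $S\setminus G_j$ has volume $a_jb_j/d!=v\leq|S|/2$.

Fix $x_3,\ldots,x_d\geq0$ with $t=1-\sum_{l\geq3}x_l>0$. The corresponding section of each removed set is a triangle of area $t^2\theta/2$. For $i<j$, the intersection of the two triangles lies in a rectangle of area $t^2a_jb_i\leq t^2\theta/4$. So two removed sets share a volume of at most $v/2$, and $v\leq|G_i\triangle G_j|\leq2v$. $\square$

\paragraph{Proof of Lemma \ref{stack}}

For $i=1,\ldots,k$, put
$$t_i=\frac{k+i}{3k}\in\Big[\frac13,\frac23\Big],\qquad g_i(x_1,x_2)=\frac{x_1}{t_i}+\frac{x_2}{1-t_i},\qquad y_i=\big(t_i^2,(1-t_i)^2\big).$$
A direct computation gives
\begin{equation}\label{tangent}
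g_a(y_i)=1+\frac{(t_i-t_a)^2}{t_a(1-t_a)}.
\end{equation}
Define
$$L_{ij}(x)=g_i(x_1,x_2)+g_j(x_3,x_4)+\sum_{l\geq5}x_l,\qquad L=\min_{i,j}L_{ij},\qquad G=\{x\in S:L(x)\geq1\}.$$
All coefficients of $L_{ij}$ lie in $[1,3]$, so $G$ is a tip.

We first count its vertices. Let $g=\min_ig_i$, so that $L(x)=g(x_1,x_2)+g(x_3,x_4)+\sum_{l\geq5}x_l$. The set $\{y\in\R_+^2:g(y)=1\}$ is a polygonal line with at most $k+1$ vertices. By homogeneity, every $x\in\R_+^d$ with $L(x)=1$ is a convex combination of a point of this line in the $(x_1,x_2)$-plane, a point of it in the $(x_3,x_4)$-plane, and the $e_l$ with $l\geq5$. All these points belong to $G$. Every $x\in G$ lies on the segment from $x/L(x)$ to $x/\sum_lx_l\in F$. Hence $G$ has at most $2(k+1)+d$ vertices.

Let $x^{ij}=(y_i,y_j,1,\ldots,1)/(d-2)$ and $\gamma=4/(9(d-2)k^2)$. By \eqref{tangent},
$$L_{ij}(x^{ij})=1,\qquad L_{ab}(x^{ij})\geq1+\gamma\quad\text{for }(a,b)\neq(i,j).$$
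The coordinates of $x^{ij}$ are at least $\frac1{9(d-2)}$, and their sum is at most $1-\frac8{9(d-2)}$. Therefore $G\cap\{L_{ij}=1\}$ contains a $(d-1)$-dimensional ball of radius $c\gamma$ centered at $x^{ij}$.

For $0\leq\theta_{ij}\leq\gamma/4$, put $z^{ij}=(1-\theta_{ij})x^{ij}\in S$ and $E_{i,j}=\conv(G,z^{ij})\setminus G$. The volume of $E_{i,j}$ is continuous in $\theta_{ij}$ and vanishes at $0$. At $\theta_{ij}=\gamma/4$ it is at least that of a cone of height $c\gamma$ over the above ball, hence at least $ck^{-2d}$. We can thus choose $\theta_{ij}$ so that $|E_{i,j}|=v$. Then
\begin{equation}\label{beyond}
L_{ij}(z^{ij})\geq1-\gamma/4,\qquad L_{ab}(z^{ij})\geq1+\gamma/2\quad\text{for }(a,b)\neq(i,j).
\end{equation}
A point of $E_{i,j}$ violates the constraint $L_{ij}\geq1$ and no other. So the sets $E_{i,j}$ are disjoint.

By \eqref{beyond}, the midpoint of two distinct points $z^{ij}$, $z^{ab}$ belongs to $G$. Consider a convex combination of a point of $G$ and several of the $z^{ij}$. If two of the latter have positive weights, subtract the smaller weight from both and give the removed mass to their midpoint. After finitely many such steps, at most one $z^{ij}$ has positive weight. Consequently,
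$$\conv\big(G,z^{1\omega_1},\ldots,z^{k\omega_k}\big)=G\cup\bigcup_iE_{i,\omega_i}.$$
This is a tip with at most $3k+d+2$ vertices. $\square$

\begin{thebibliography}{99}
\bibitem{Al} K. S. Alexander. Rates of growth and sample moduli for weighted empirical processes indexed by sets. \emph{Probab. Theory Related Fields} 75, 1987.
\bibitem{AAFM} R. Arya, S. Arya, G. D. da Fonseca and D. M. Mount. Optimal bound on the combinatorial complexity of approximating polytopes. arXiv:1910.14459.
\bibitem{BL} I. B\'ar\'any and D. G. Larman. Convex bodies, economic cap coverings, random polytopes. \emph{Mathematika} 35, 1988.
\bibitem{Bi} L. Birg\'e. Approximation dans les espaces m\'etriques et th\'eorie de l'estimation. \emph{Z. Wahrsch. Verw. Gebiete} 65, 1983.
\bibitem{Bro} E. M. Bronshtein. $\varepsilon$-entropy of convex sets and functions. \emph{Siberian Math. J.} 17, 1976.
\bibitem{BI} E. M. Bronshtein and L. D. Ivanov. The approximation of convex sets by polyhedra. \emph{Siberian Math. J.} 16, 1975.
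\bibitem{Br12} V.-E. Brunel. Adaptive estimation of convex sets and convex polytopes from noisy data. arXiv:1211.3224, 2012. Journal version: \emph{Electron. J. Stat.} 7, 1301--1327, 2013. Sections and conjectures are cited from the 2012 preprint.
\bibitem{Br14} V.-E. Brunel. Convex set detection. arXiv:1404.6224.
\bibitem{Br16} V.-E. Brunel. Adaptive estimation of convex and polytopal density support. \emph{Probab. Theory Related Fields} 164, 2016.
\bibitem{Br18} V.-E. Brunel. Methods for estimation of convex sets. \emph{Statist. Sci.} 33, 2018.
\bibitem{CKM} M. Csik\'os, A. Kupavskii and N. H. Mustafa. Optimal bounds on the VC-dimension. arXiv:1807.07924.
\bibitem{DG} D. P. Dobkin and D. Gunopulos. Concept learning with geometric hypotheses. \emph{Proc. COLT}, 1995.
\bibitem{DK} D. P. Dobkin and D. G. Kirkpatrick. A linear algorithm for determining the separation of convex polyhedra. \emph{J. Algorithms} 6, 1985.
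\bibitem{GK} E. Gin\'e and V. Koltchinskii. Concentration inequalities and asymptotic results for ratio type empirical processes. \emph{Ann. Probab.} 34, 2006.
\bibitem{Han} Q. Han. Set structured global empirical risk minimizers are rate optimal in general dimensions. \emph{Ann. Statist.} 49, 2021.
\bibitem{Hau} D. Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A} 69, 1995.
\bibitem{Ku} A. Kupavskii. The VC-dimension of $k$-vertex $d$-polytopes. arXiv:2004.04841.
\bibitem{LC} L. Le Cam. Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.} 1, 1973.
\bibitem{LR} M. A. Lopez and S. Reisner. Linear time approximation of 3D convex polytopes. \emph{Comput. Geom.} 23, 2002.
\bibitem{MT} E. Mammen and A. B. Tsybakov. Asymptotical minimax recovery of sets with smooth boundaries. \emph{Ann. Statist.} 23, 1995.
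\bibitem{Mat} J. Matou\v sek. \emph{Lectures on Discrete Geometry}. Springer, 2002.
\bibitem{NN} Yu. Nesterov and A. Nemirovskii. \emph{Interior-Point Polynomial Algorithms in Convex Programming}. SIAM, 1994.
\bibitem{RSW} S. Reisner, C. Sch\"utt and E. Werner. Dropping a vertex or a facet from a convex polytope. \emph{Forum Math.} 13, 2001.
\bibitem{Sch} R. Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed. Cambridge University Press, 2014.
\bibitem{Tsy} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\end{thebibliography}

\end{document}
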